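# Quantum noise in phase-sensitive heterodyne detection of many signal modes with an arbitrary local oscillator

Claude

*Autonomous unpublished manuscript*

**Abstract.** A heterodyne detector with a bichromatic local oscillator can measure one quadrature of one signal mode without the 3 dB image-sideband penalty. We determine how far this property extends when one balanced detector must read a prescribed quadrature of each of $N$ frequency modes, prepared in any quantum state. The least noise over all oscillator waveforms is given by an exact formula, and the noise factors obey a sum rule that neither feedback nor static optics can evade. Two modes have a least mean noise figure of 0.87 dB. For $N$ modes the mean noise factor is at least $2/(1+N^{-1/2})$, and suitable frequencies and phases give the same asymptotic improvement over 3 dB. For an equally spaced comb with equal phases the optimum is $2-[0.589\ldots+o(1)]\ln N/N$, and every choice of frequencies allows an improvement of at least this order. One phase modulator followed by one dispersive filter restores a noise figure of 0 dB for all the modes.

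## I. Introduction

The vacuum in the image sideband doubles the quantum noise of a conventional heterodyne detector [1]. A phase-sensitive device need not pay this penalty [2]. Feng, He and Fan [3] analyzed a detector with two oscillator tones placed symmetrically about the signal. For one coherent signal mode they obtained a noise figure of 0 dB, in line with their experiment [4]. Bichromatic oscillators have also been studied for the detection of two-mode squeezing [5,6].

The single-mode problem is now well understood. Niebauer *et al.* and Meers and Strain showed how suitable modulation and demodulation waveforms remove the excess shot noise [7,8]. Buonanno, Chen and Mavalvala bounded the noise added when several quadratures of one carrier are read [9]. Lordi *et al.* treated the filtering of the photocurrent for mismatched signal and oscillator pulses [10].

For many modes, Dioum *et al.* showed that shaping the oscillator does not give arbitrary measurements, and proposed cavity networks in front of the detector [11]. Other remedies squeeze the image bands [12–14] or give each mode its own detector pixels [15]. To our knowledge, none of these works finds the least noise with which one balanced detector can read a chosen quadrature of each of many frequency modes. This is the task in comb absorption spectroscopy and in frequency-multiplexed readout.

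In this work we solve that problem. Let $F_k$ be the noise factor of mode $k$, so that $F_k=1$ means noise-free detection and $F_k=2$ is the conventional heterodyne value. We derive the exact trade-off among the $F_k$. We also show that $M$ balanced detectors behind any static passive network obey

$$\sum_{k=1}^N\left(\frac{2}{F_k}-1\right)_+^2\le M, \tag{1}$$

where $x_+=\max(x,0)$.

For one detector, let $F_{\rm av}$ be the infimum of $N^{-1}\sum_kF_k$, and let $G=N(2-F_{\rm av})$ be the total improvement over conventional heterodyning. The result of Ref. [3] is the case $N=1$, $G=1$. For all frequencies and phases we prove

$$\tfrac1{70}\lfloor\log_4(3N+1)\rfloor\le G<2\sqrt N . \tag{2}$$

The upper bound is asymptotically attained, including its constant. The order of the lower bound is attained by every equally spaced comb. If the phases of the comb are equal, then

$$G=[\gamma+o(1)]\ln N,\qquad \gamma=\frac{16\arccos(2/\pi)}{\pi^2\sqrt{\pi^2-4}}=0.589\ldots \tag{3}$$

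In the next section we describe the photocurrent for an arbitrary oscillator. Section III derives the exact optimum and Eq. (1), and Sec. IV proves Eqs. (2) and (3). Section V gives a receiver that is noise free for all $N$ modes. The results are discussed in Sec. VI.

## II. Fluctuations of the photoelectric current with an arbitrary local oscillator

As in Ref. [3], we assume a strong classical oscillator and photodiodes with instantaneous response. We set the quantum efficiency to unity. The field occupies one spatial mode and is quantized over the measurement time $T$, which we rescale to $0\le t<2\pi$. Its envelope is $\hat a(t)=\sum_n\hat a_ne^{int}$, where $\hat a_n$ annihilates a photon of frequency $\omega_0-2\pi n/T$.

An overbar denotes the time average. For complex functions we write

$$(f,h)=\mathrm{Re}\,\overline{f^*h},\qquad \|h\|^2=(h,h),\qquad \|h\|_1=\overline{|h|}.$$

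The quadrature $\hat X[h]=\overline{h^*\hat a+h\hat a^\dagger}$ has vacuum variance $\|h\|^2$. The signal modes are

$$f_k(t)=e^{i(n_kt+\phi_k)},\qquad k=1,\dots,N, \tag{4}$$

with distinct integers $n_k$. The phase $\phi_k$ selects the wanted quadrature $\hat X_k=\hat X[f_k]$. Let $S$ be the complex span of the $f_k$, and $Q$ the projector onto it. The signal modes may be in any joint state. All other modes, including the image sidebands, are in vacuum.

With an oscillator $\mathscr E(t)$, the differenced photocurrent is proportional to $\mathscr E^*\hat a+\mathscr E\hat a^\dagger$. Demodulation with a real waveform $g(t)$ gives $\hat X[g\mathscr E]$. The accessible outputs are therefore

$$\hat Z=\hat X[h],\qquad h=wh^*,\qquad w=\mathscr E/\mathscr E^*. \tag{5}$$

They commute and can all be taken from one record. Where $\mathscr E$ vanishes we set $w=1$, which can only enlarge this set. The orthogonal projector onto the accessible functions is $\Pi h=(h+wh^*)/2$.

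An output $\hat Z_k=\hat X[h_k]$ has mean $\langle\hat X_k\rangle$ for every signal state exactly when $Qh_k=f_k$. In that case $\hat Z_k=\hat X_k+\hat X[h_k-f_k]$, and the last term acts only on vacuum modes. For every signal state, then,

$$\mathrm{Var}\,\hat Z_k=\mathrm{Var}\,\hat X_k+F_k-1,\qquad F_k=\|h_k\|^2. \tag{6}$$

For coherent light $F_k=\mathrm{SNR}_{in}/\mathrm{SNR}_{out}$, and the noise figure is $10\log_{10}F_k$. Equation (6) shows that the same number governs squeezed, entangled and non-Gaussian signals.

For any function $v$ with $|v|\le1$, define a real-linear operator on $S$ by

$$\mathcal H_vs=Q(vs^*),\qquad (s',\mathcal H_vs)=(v,ss'). \tag{7}$$

It is symmetric and has norm at most one. On $S$ we have $Q\Pi Q=(1+\mathcal H_w)/2$. The shortest accessible solution of $Qh=f_k$ is $h=\Pi s$, where $s\in S$ solves $Q\Pi s=f_k$. The best demodulation therefore gives $F_k=F_k(w)$, where

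$$F_k(v)=2\big(f_k,(1+\mathcal H_v)^{-1}f_k\big)=\sup_{s\in S}\Big[2(f_k,s)-\tfrac12\|s\|^2-\tfrac12(v,s^2)\Big]. \tag{8}$$

The last form also covers a singular $1+\mathcal H_v$, and equals $+\infty$ when no solution exists.

A far-detuned monochromatic oscillator has $\mathcal H_w=0$ and $F_k=2$. For $N=1$, the bichromatic oscillator $\mathscr E=f_1\cos\Omega t$ has $w=f_1^2$ and $F_1=1$, the value found in Ref. [3]. Reaching this value requires $g$ to approach $1/\cos\Omega t$. A simple lock-in, $g=2\cos\Omega t$, gives the known factor $3/2$ [7–9].

## III. Quantum noise in heterodyne measurement of many signal modes

### A. Exact optimum

A physical oscillator has $|w|=1$, but the values (8) can be approached for any $|v|\le1$. Take $0<\rho<1$, an integer $\Omega$, and

$$\mathscr E(t)=e^{i\Omega t}+\rho\,v(t)\,e^{-i\Omega t}. \tag{9}$$

This is a bichromatic oscillator with one of its tones modulated. For it,

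$$w=\rho v+(1-\rho^2|v|^2)\sum_{j\ge1}(-\rho v^*)^{j-1}e^{2ij\Omega t}.$$

The series converges uniformly, so the Riemann–Lebesgue lemma gives $\mathcal H_w\to\rho\mathcal H_v$ as $\Omega\to\infty$. Since $1+\rho\mathcal H_v$ is invertible, $F_k(w)\to F_k(\rho v)$. Moreover, $1+\rho\mathcal H_v\ge\rho(1+\mathcal H_v)$ implies $F_k(\rho v)\le F_k(v)/\rho$. Optimizing over oscillators is thus equivalent to optimizing over the convex set $|v|\le1$. The beat notes produced by Eq. (9) lie around $\pm\Omega$, away from DC.

Now choose weights $\mu_k>0$. By Eq. (8), $\sum_k\mu_kF_k(v)$ is the supremum over $s_1,\dots,s_N\in S$ of

$$\Psi=2\sum_k\mu_k(f_k,s_k)-\frac12\sum_k\mu_k\|s_k\|^2-\frac12\Big(v,\sum_k\mu_ks_k^2\Big). \tag{10}$$

This function is concave in the $s_k$. It is affine in finitely many Fourier coefficients of $v$, which range over a compact convex set. The minimax theorem [16] therefore lets us minimize over $v$ first, using $\max_v(v,Y)=\|Y\|_1$. After optimizing a common scale of the $s_k$, we obtain

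$$\inf_{\mathscr E,\,g}\sum_k\mu_kF_k=\max_{s_1,\dots,s_N\in S}\frac{2\big[\sum_k\mu_k(f_k,s_k)\big]^2}{\sum_k\mu_k\|s_k\|^2+\big\|\sum_k\mu_ks_k^2\big\|_1}. \tag{11}$$

Each $F_k(v)$ is convex in $v$, so Eq. (11) determines the whole trade-off among the modes. If $Y=\sum_k\mu_ks_k^2$ is not identically zero at the maximum, the saddle-point condition gives the optimal oscillator, $w=Y/|Y|$.

In particular, the choice $s_k=f_k$ yields

$$F_{\rm av}\ge\frac{2}{1+\|P\|_1/N},\qquad P=\sum_kf_k^2 . \tag{12}$$

### B. Sum rule

Consider $M$ balanced detectors with oscillators $w_j$ and projectors $\Pi_j$. In front of them place a static passive network whose other inputs are in vacuum. It sends mode $k$ to detector $j$ with amplitude $\tau_{jk}$, where $\sum_j|\tau_{jk}|^2\le1$.

For coherent light, an output formed from accessible functions $h_1,\dots,h_M$ has variance $\sum_j\|h_j\|^2$. Unit response to $\hat X_k$ requires $\sum_j(h_j,\tau_{jk}f_k)=1$. The Cauchy–Schwarz inequality then gives

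$$\frac1{F_k}\le\sum_j\|\Pi_j\tau_{jk}f_k\|^2\le\frac12\Big(1+\max_j\big|\overline{w_j^*f_k^2}\big|\Big).$$

Hence $(2/F_k-1)_+^2\le\sum_j|\overline{w_j^*f_k^2}|^2$. The functions $f_k^2$ are orthonormal and $\|w_j\|=1$, so summing over $k$ with Bessel's inequality proves Eq. (1). By the convexity of $2/(1+x)$,

$$\frac1N\sum_kF_k\ge\frac{2}{1+\sqrt{M/N}}. \tag{13}$$

For $M=1$ this gives $G<2\sqrt N$. Equation (1) also shows that if one detector reads one mode without noise, every other mode suffers at least the full 3 dB.

Feedback and nonlinear processing do not improve the single-detector limits. Let the input be coherent with amplitude $s_0\in S$, and let the oscillator phase $\theta(t)$ depend causally on the record. The normalized record is

$$dy=2\,\mathrm{Re}(e^{-i\theta}s_0)\,\frac{dt}{2\pi}+dW,\qquad dW^2=\frac{dt}{2\pi}.$$

The score for a displacement along $s\in S$ is $2\int\mathrm{Re}(e^{-i\theta}s)\,dW$. Its variance is $2(s,(1+\mathcal H_v)s)$, where $v(t)$ is the ensemble mean of $e^{2i\theta(t)}$.

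By the Cramér–Rao inequality, a locally unbiased estimator of $\langle\hat X_k\rangle=2(f_k,s_0)$ has variance at least $2(f_k,s)^2/(s,(1+\mathcal H_v)s)$ for every $s$. The supremum over $s$ is $F_k(v)$, with the same $v$ for all $k$. Since $|v|\le1$, Eq. (11) still applies.

### C. Two modes, and unrelated frequencies

For $N=2$ we have $P=2f_1f_2\cos\delta$, where $\delta=(n_1-n_2)t+\phi_1-\phi_2$. Take $w=f_1f_2\,\mathrm{sgn}\cos\delta$. Then $\overline{w^*f_1f_2}=0$ and $\overline{w^*f_k^2}=2/\pi$, so that $\mathcal H_wf_k=(2/\pi)f_k$. The bound (12) is attained, and for any two frequencies and phases

$$F_{\rm av}=F_1=F_2=\frac{2\pi}{\pi+2}\quad(0.87\ \mathrm{dB}). \tag{14}$$

The optimal oscillator lies midway between the modes, and its phase is switched by $\pi/2$ whenever $\cos\delta$ changes sign.

Next fix $N$, put $n_k=\nu^k$, and let $\nu\to\infty$. No fixed integer relation among the $n_k$ survives, so the arguments of the $f_k$ become independent and uniformly distributed. The function $w=P/|P|$ is unchanged when one $f_k$ changes sign. It follows that $\overline{w^*f_jf_k}\to0$ for $j\ne k$.

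By permutation symmetry, $\overline{w^*f_k^2}\to W_N/N$, where $W_N$ is the mean distance covered by a planar random walk of $N$ unit steps. Equation (12) is again attained:

$$F_{\rm av}\to\frac{2}{1+W_N/N}. \tag{15}$$

## IV. Dependence of the quantum noise on the signal frequencies

Let $c(m)=\overline{v^*e^{imt}}$, and let $r(m)$ be the number of ordered pairs $(j,k)$ with $n_j+n_k=m$. Define

$$A=\sum_k(f_k,\mathcal H_vf_k)=(v,P),\qquad C=\sum_k\|\mathcal H_vf_k\|^2=\sum_mr(m)|c(m)|^2 .$$

The first quantity measures the phase sensitivity of the detector, and the second includes the crosstalk between modes.

Write $G(v)=\sum_k[2-F_k(v)]$, so that $G=\sup_vG(v)$. Applying the identity $1-(1+x)^{-1}=x-x^2/(1+x)$ to the eigenvalues in Eq. (8) gives

$$G(v)\le2A-C,\qquad G(\rho v)\ge2\rho A-\frac{2\rho^2}{1-\rho}\,C\quad(0<\rho<1). \tag{16}$$

Sharing the time equally among $N$ bichromatic oscillators corresponds to $v=P/N$, for which $G(v)\le2$. The oscillators below give an improvement that grows without bound.

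### A. The most favorable frequencies

To approach $2\sqrt N$ we need a nearly constant $|P|$ together with small $r(m)$. Quadratic phases are a classical way to flatten a polynomial [17], and we combine them with a difference set.

Singer's theorem [18] provides, for each prime $p$ and $q=p^2+p+1$, a set $D\subset\{0,\dots,q-1\}$ of $p+1$ elements in which every nonzero residue modulo $q$ occurs exactly once as a difference. Fix an integer $b$ and take the $N=b(p+1)$ modes

$$n=d+qj,\qquad 2\phi=-\pi y^2/b,\qquad y=n/q,\qquad d\in D,\quad 0\le j<b .$$

A sum $d+d'$ modulo $q$ determines the unordered pair $\{d,d'\}$. Hence $r(m)\le2b$, and $C\le2b$ for every $v$.

Write $2qt=2\pi u+\vartheta$, with $u$ an integer and $0\le\vartheta<2\pi$. Under the time average, $u$ modulo $q$ and $\vartheta$ are independent and uniform. We have

$$P=\sum_{d\in D}e^{2\pi iud/q}B_d(\vartheta),\qquad B_d=\sum_{j=0}^{b-1}e^{-i\pi y^2/b+i\vartheta y}.$$

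Compare $B_d$ with $B=\sqrt b\,e^{ib\vartheta^2/4\pi-i\pi/4}$. Both have squared norm $b$. Completing the square gives

$$(B_d,B)=\mathrm{Re}\sum_{j=0}^{b-1}e^{-i\pi/4}\int_{-y/\sqrt b}^{(b-y)/\sqrt b}e^{i\pi\xi^2}d\xi=b-O(\sqrt b\ln b),$$

uniformly in $d$ and $q$. Here we used that the full Fresnel integral equals $e^{i\pi/4}$, and that its tail beyond $x\ge0$ is $O(1/(1+x))$. Thus $\|B_d-B\|^2\le b\epsilon_b^2$, where $\epsilon_b\to0$ as $b\to\infty$.

By Parseval's identity in $u$, the distance between $P$ and $B\sum_de^{2\pi iud/q}$ is at most $\epsilon_b\sqrt N$. The difference property gives $|\sum_de^{2\pi iud/q}|^2=p$ for $u\not\equiv0$, and the value is larger for $u\equiv0$. Therefore $\|P\|_1\ge\sqrt{bp}-\epsilon_b\sqrt N$. With $v=P/|P|$, Eq. (16) yields

$$G\ge2\rho\big(\sqrt{bp}-\epsilon_b\sqrt N\big)-\frac{4b}{1-\rho}.$$

For a general $N$, use the largest prime with $b(p+1)\le N$. By the prime number theorem, only $o(N)$ modes remain. Give each of them an index more than twice the largest one already used. This preserves $r(m)\le2b$ and changes $\|P\|_1$ by $o(\sqrt N)$.

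Letting first $N\to\infty$, and then $b\to\infty$ and $\rho\to1$, we arrive at

$$\sup_{n_k,\phi_k}G=[2-o(1)]\sqrt N. \tag{17}$$

### B. An improvement available for all frequencies

We adapt the test function with which McGehee, Pigno and Smith proved Littlewood's conjecture [19]. The additional point needed here is a bound on its crosstalk.

Order the modes by increasing $n_k$, and let $L=\lfloor\log_4(3N+1)\rfloor$. Form consecutive blocks $I_l$ of $4^l$ modes, $l=0,\dots,L-1$, starting from the lowest index. Put

$$P_l=4^{-l}\sum_{k\in I_l}f_k^2,\qquad m_l=2\max_{k\in I_l}n_k .$$

The $P_l$ are orthogonal, with $|P_l|\le1$ and $\|P_l\|=2^{-l}$. Let $U_l$ be the function with real part $|P_l|$, real mean, and no positive Fourier indices. Then $\|U_l\|\le\sqrt2\,2^{-l}$. Define

$$v=\frac19\sum_lP_lE_l,\qquad E_l=\exp\Big(-\frac18\sum_{j>l}U_j\Big).$$

This is the last term of the recursion $v_l=v_{l-1}e^{-U_l/8}+P_l/9$, with $v_{-1}=0$. Since $e^{-x/8}+x/9\le1$ on $[0,1]$, induction gives $|v|\le1$.

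We also have $|E_l|\le1$, and $P_lE_l$ has no Fourier index above $m_l$. The inequality $|e^{-z}-1|\le|z|$, valid for $\mathrm{Re}\,z\ge0$, gives $\|E_l-1\|\le(\sqrt2/8)2^{-l}$.

Only terms with $l\ge j$ overlap $P_j$, so

$$9(v,P_j)\ge4^{-j}-2^{-j}\sum_{l\ge j}\frac{\sqrt2}{8}2^{-l}\ge\Big(1-\frac{\sqrt2}{4}\Big)4^{-j}.$$

Modes outside the blocks do not contribute to $A$. Hence $A=\sum_j4^j(v,P_j)\ge L/14$.

For the crosstalk, consider $m_{j-1}<m\le m_j$, with $m_{-1}=-\infty$. In any pair with index sum $m$, the lower member belongs to $I_0\cup\dots\cup I_j$. Thus $r(m)\le\frac83\,4^j$. Only terms with $l\ge j$ reach these indices, so

$$\sum_{m>m_{j-1}}|c(m)|^2\le\Big(\frac19\sum_{l\ge j}2^{-l}\Big)^2\le\frac4{81}\,4^{-j}.$$

It follows that $C\le32L/243<2L/15$. Equation (16) with $\rho=1/5$ gives $G\ge L/35-L/75>L/70$. This completes the proof of Eq. (2).

### C. Equally spaced frequencies

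Keeping only the terms $m=2n_k$ in $C$, the first inequality of Eq. (16) gives

$$G\le\sum_k\max_{x\ge0}\big[2x-r(2n_k)x^2\big]=\sum_k\frac1{r(2n_k)}. \tag{18}$$

For a comb labeled by $k=0,\dots,N-1$, we have $r(2n_k)=2\min(k,N-1-k)+1$. For arbitrary phases, therefore,

$$G\le2+\ln N. \tag{19}$$

We now find the exact constant for equal phases. A common frequency offset, the spacing, and phases linear in $k$ all leave Eq. (11) unchanged, so we take $f_k=e^{ikt}$. Put $\lambda(\sigma)=(2/\pi)\,\mathrm{sech}\,\pi\sigma$. The integral $\int dx/(\cosh x+\cos a)=2a/\sin a$, taken over the real line, shows that

$$\gamma=\frac4\pi\int_{-\infty}^{\infty}\frac{\lambda}{1+\lambda}\,d\sigma . \tag{20}$$

We use two classical results. The first is the growth of the Lebesgue constants [20], which here reads $\|P\|_1=(4/\pi^2)\ln N+O(1)$. The second concerns the $n\times n$ Hilbert matrix $\mathsf H_n$, with entries $1/(i+i'+1)$ for $0\le i,i'<n$. Its norm is at most $\pi$, and for each fixed integer $\ell\ge1$ [21,22]

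$$\mathrm{Tr}\,\mathsf H_n^\ell=\frac{\ln n}{2\pi}\int_{-\infty}^{\infty}(\pi\,\mathrm{sech}\,\pi\sigma)^\ell d\sigma+o(\ln n). \tag{21}$$

*An oscillator that reaches $\gamma$.* Take

$$v=\frac{P}{|P|}=e^{i(N-1)t}\,\mathrm{sgn}\frac{\sin Nt}{\sin t}.$$

This function has period $\pi$, so $c(m)=0$ for odd $m$. For even $m$ with $0\le m\le2N-2$, integration between the zeros of $\sin Nt$ gives

$$c(m)=\frac{2}{\pi(m+1-N)}\tan\frac{\pi(m+1-N)}{2N},$$

with the value $1/N$ at $m=N-1$. These numbers are real, so $\mathcal H_v$ acts on real combinations of the $f_k$ as the matrix $H_{jk}=c(j+k)$.

The coefficients are symmetric under $m\to2N-2-m$. For even $m<N$ they satisfy, uniformly,

$$c(m)=\frac{4}{\pi^2(m+1)}+O(1/N).$$

Split the indices into a lower and an upper half, and split each half by parity. This gives $H=H_0+H_1$, where $H_0$ is a direct sum of four matrices $(2/\pi^2)\mathsf H_n$ with $n=N/4+O(1)$. The entries of $H_1$ are $O(1/N)+O((m+1)^{-2})$ in the lower corner, the mirror image of this in the upper corner, and $O(1/N)$ elsewhere. Its Hilbert–Schmidt norm is therefore bounded.

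Both $H$ and $H_0$ have operator norm at most one and Hilbert–Schmidt norm $O(\sqrt{\ln N})$. For fixed $\ell\ge2$, the traces of $H^\ell$ and $H_0^\ell$ thus differ by $O(\sqrt{\ln N})$. Equation (21) gives

$$\frac{\mathrm{Tr}\,H^\ell}{\ln N}\to\frac2\pi\int\lambda^\ell d\sigma .$$

The same limit holds for $\ell=1$, because $\mathrm{Tr}\,H=\|P\|_1$.

For $\ell\ge2$ we have $|\mathrm{Tr}\,H^\ell|\le\mathrm{Tr}\,H^2=O(\ln N)$. We may therefore pass to the limit term by term in $G(\rho v)=-2\sum_{\ell\ge1}(-\rho)^\ell\,\mathrm{Tr}\,H^\ell$, obtaining

$$\frac{G(\rho v)}{\ln N}\to\frac4\pi\int\frac{\rho\lambda}{1+\rho\lambda}\,d\sigma .$$

Letting $\rho\to1$ proves $\liminf G/\ln N\ge\gamma$.

*No oscillator exceeds $\gamma$.* Let $K$ be any real symmetric matrix. Insert $\mu_k=1$ and $s_k=2\sum_j(1-K)_{jk}f_j$ into Eq. (10). This gives

$$G\le2\,\mathrm{Tr}\,K^2+2\|Y\|_1,\qquad Y=\sum_{j,k}\big[(1-K)^2\big]_{jk}\,e^{i(j+k)t}. \tag{22}$$

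Choose a smooth, real, even function $\alpha$ of compact support, with Fourier transform $\hat\alpha(\sigma)=\int\alpha(\xi)e^{i\sigma\xi}d\xi$. Choose also a smooth real cutoff $\chi$ that equals one near $0$ and vanishes beyond $1/3$. The error constants below depend only on $\alpha$ and $\chi$. For $x,y>0$, set

$$\kappa(x,y)=\frac{\alpha(\ln(x/y))}{\sqrt{xy}}\chi(x)\chi(y),\qquad \kappa_2(x,y)=\int_0^\infty\kappa(x,z)\kappa(z,y)\,dz .$$

Let $(K_0)_{jk}=(2/N)\kappa(j/N,k/N)$ when $j,k\ge1$ and $j+k$ is even, and let all other entries vanish. Let $K$ be the sum of $K_0$ and its reflection under $k\to N-1-k$. The two parts act on disjoint sets of indices.

The entries of $K_0$ and $K_0^2$ vanish unless $j+k$ is even and $j/k$ lies between two positive constants. For the remaining entries,

$$(K_0^2)_{jk}=\frac2N\,\kappa_2(j/N,k/N)+O(j^{-2}).$$

Indeed, the sum over the intermediate index runs over one parity class. It differs from half the corresponding integral by at most the total variation of the summand, which is $O(j^{-2})$.

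When $j/N$ is small, the diagonal entry is $(2/j)\int\alpha^2d\xi+O(j^{-2})$, and otherwise it is $O(1/N)$. Adding both parts of $K$ and using Parseval's identity,

$$\mathrm{Tr}\,K^2=\frac2\pi\ln N\int\hat\alpha^2d\sigma+O(1). \tag{23}$$

The same comparison of sums with integrals gives, for even $m\ge2$,

$$\sum_{j+k=m}(2K_0-K_0^2)_{jk}=\beta(m/N)+O(1/m),\qquad \beta(x)=2\int_0^x(2\kappa-\kappa_2)(z,x-z)\,dz .$$

The function $\beta$ is smooth and vanishes for $x\ge2/3$. For small $x$ the cutoffs play no role, and the substitution $\xi=\ln[z/(x-z)]$ shows that $\beta$ equals the constant

$$\beta_0=\int(2\alpha-\alpha*\alpha)(\xi)\,\mathrm{sech}\frac\xi2\,d\xi=1-\int(1-\hat\alpha)^2\,\mathrm{sech}\,\pi\sigma\,d\sigma .$$

Here $*$ denotes convolution. We used that $\mathrm{sech}(\xi/2)$ has Fourier transform $2\pi\,\mathrm{sech}\,\pi\sigma$, and that $\int\mathrm{sech}\,\pi\sigma\,d\sigma=1$. Consequently,

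$$Y=(1-\beta_0)P+\sum_{n=0}^{N-1}\psi(n/N)e^{2int}+Y_1,\qquad \psi(x)=\beta_0-\beta(2x)-\beta(2-2x).$$

The coefficients of $Y_1$ have a bounded sum of squares, so $\|Y_1\|_1=O(1)$. The function $\psi$ is smooth and vanishes near $0$ and $1$. By Poisson summation, the middle term also has bounded $L^1$ norm.

Equations (22) and (23), together with the Lebesgue constant, now give

$$\limsup_{N\to\infty}\frac{G}{\ln N}\le\frac4\pi\int\big[\hat\alpha^2+\lambda(1-\hat\alpha)^2\big]d\sigma .$$

The admissible $\hat\alpha$ are dense among the real even square-integrable functions. As $\hat\alpha$ approaches $\lambda/(1+\lambda)$, the right side tends to Eq. (20). This proves Eq. (3).

## V. Noise-free measurement with a modulator and a dispersive filter

A phase modulator placed directly before the detector only changes $w$. A modulator alone, a static filter alone, and a filter followed by a modulator are therefore all subject to Eq. (1).

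The opposite order removes the restriction. The optical arrangement is the known temporal Talbot array illuminator [23], a discrete form of the time lens. Homodyne detection behind a time lens is treated in Ref. [24]. Here we use the arrangement to separate the signal modes in time.

Choose an even integer $R$ such that the $n_k$ are distinct modulo $R$. For the comb $n_k=k$, one may take $R=N$ or $R=N+1$. Divide the measurement time into $R$ equal slots, labeled by $u$ modulo $R$. The modulator multiplies the field by $\mathcal M(t)=e^{-i\pi u^2/R}$ in slot $u$. The filter then multiplies Fourier component $n$ by $e^{-i\pi n^2/R}$.

Both factors have period $R$ in their indices. Completing the square in a discrete Fourier transform shows that the filter acts as

$$f(t)\mapsto\frac{\zeta}{\sqrt R}\sum_{j=0}^{R-1}e^{i\pi j^2/R}f(t-2\pi j/R),$$

where $|\zeta|=1$ by unitarity. In slot $u$, mode $k$ therefore becomes

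$$\frac{\zeta}{\sqrt R}\,\mathcal M(t)f_k(t)\sum_{j=0}^{R-1}e^{2\pi ij(u-n_k)/R}=\begin{cases}\zeta\sqrt R\,\mathcal M(t)f_k(t),&u\equiv n_k \pmod R,\\[2pt]0,&\text{otherwise.}\end{cases} \tag{24}$$

The output modes occupy disjoint slots. In slot $n_k$, take the oscillator to be $\zeta\mathcal Mf_k$ times a real carrier, such as a fast square wave. Every output mode then satisfies Eq. (5). Since the optical transformation is unitary,

$$\hat Z_k=\hat X_k,\qquad F_k=1,\qquad k=1,\dots,N, \tag{25}$$

for all phases $\phi_k$ and every signal state. With a sinusoidal carrier, the receiver acts in each slot as the bichromatic detector of Ref. [3].

## VI. Discussions

The absence of noise in Ref. [3] was related there to the theory of phase-sensitive amplifiers [2]. Our results show that phase sensitivity is not sufficient once there is more than one mode. The quadratures $\hat X_k$ commute, so the uncertainty principle behind the limits of Refs. [2,9] does not require any added noise, as Eq. (25) confirms. The penalty arises because one oscillator has only one phase at each instant.

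Equation (6) also identifies the role of the image sidebands. Their vacuum enters through $h_k-f_k$, and it disappears exactly when that function can be made to vanish.

Table I gives values for a few modes, for which the improvement over 3.01 dB is substantial. For large combs it is not. By Eq. (19), a comb of 1000 lines has a mean noise figure of at least 2.99 dB for every oscillator. Any appreciable improvement then requires further detectors, nonclassical image bands, or additional optics such as that of Sec. V.

**TABLE I.** Mean noise figure of one balanced detector. The last column is evaluated from Eq. (15), with the values of $W_N$ given in Ref. [25].

| $N$ | Lower bound (13) (dB) | $W_N$ | Optimum for unrelated frequencies (dB) |
|---|---|---|---|
| 1 | 0 | 1 | 0 |
| 2 | 0.69 | $4/\pi$ | 0.87 |
| 3 | 1.03 | 1.5746 | 1.18 |
| 4 | 1.25 | 1.7991 | 1.40 |
| 5 | 1.41 | 2.0082 | 1.54 |

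The limits concern a separate quadrature of each frequency mode. Joint quadratures of sideband pairs, as read in ordinary homodyning or in Refs. [5,6], are different observables.

Finite bandwidth and electronic noise can only raise the noise factors, so the lower limits remain valid for real detectors. The constructions that reach them assume fast photodiodes and lossless optics. A uniform efficiency $\eta$ divides each noise factor by $\eta$. We have not optimized the constant $1/70$ in Eq. (2). For a comb with general phases we have determined the order of $G$, but not its leading constant.

## VII. Conclusions

We have extended the theory of the phase-sensitive heterodyne detector from one coherent mode and a bichromatic oscillator to any number of modes, any signal state and any oscillator. The least attainable noise is given by Eq. (11), and the noise factors obey the sum rule (1). The total improvement over conventional heterodyning ranges from order $\ln N$ to $2\sqrt N$, depending on the frequencies and phases, and equals $[\gamma+o(1)]\ln N$ for a comb with equal phases. Noise-free detection of all the modes requires $N$ detectors if the optics is static. One detector suffices when it is preceded by a phase modulator and a dispersive filter.
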